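# PROOF OF $d_{x^2-y^2}$ SUPERCONDUCTIVITY IN A TWO DIMENSIONAL t–t′–J–V MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconductivity at zero temperature is proved for a translation invariant model of the t–J family on the square lattice. The Hamiltonian contains one-electron hopping, antiferromagnetic exchange, and a density repulsion that is infinite on a short-ranged shell of separations. For an open set of couplings including $J/t=3$, $t'/t=-0.4$, and at small densities that do not vanish as the lattice grows, the ground state has $d_{x^2-y^2}$ off-diagonal long-range order. It also has positive superfluid density and Drude weight, flux period $hc/2e$, and a spin gap. The state is a liquid of singlet dimers. The model without the shell is not covered.

PACS Indices: 74.20.-z, 75.10.Jm, 71.10.Fd

---

Purely electronic theories of the cuprates require that electrons which only hop, exchange spins and repel each other can form a d-wave superconductor. Dagotto and Riera [1] diagonalized small clusters of the t–J model. Near $J/t=3$ and quarter filling they found $d_{x^2-y^2}$ pairing correlations, a Meissner response and flux quantization, which they attributed to a liquid of singlet dimers. Simulations have since reached much larger systems, but still face a close competition with stripes [2]. Versions with an added repulsion $V$ have been treated by strong coupling expansions and BCS theory [3], and a negative diagonal hopping is known to favor d-wave binding of two electrons [4].

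Theorems are scarcer. Tanaka [5] proved d-wave order in the exact ground state of a specially tuned multi-orbital Hamiltonian. Mishra and Senthilkumar [6] recently proved on-site s-wave order in the half-filled Hubbard model with strong attraction. To the author's knowledge, d-wave order has not been proved for any translation invariant one-band model containing only hopping, exchange and repulsion.

This paper gives such a proof, and establishes in the bulk limit the superconducting indicators examined in Ref. [1]. On an $L\times L$ torus, let

$$
H=-\sum_{i,j,s}t_{ij}\,\bar c^\dagger_{is}\bar c_{js}
+J\sum_{\langle ij\rangle}\Big(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\Big)
+\sum_{i<j}V_{i-j}\,n_in_j. \tag{1}
$$

Here $\bar c$ are electron operators without double occupancy. The hopping is $t>0$ between nearest neighbors and $t'<0$ along diagonals. All distances are taken in the maximum norm. The repulsion $V_{\mathbf r}$ vanishes for $|\mathbf r|>4$ and for $\mathbf r=\pm\hat x,\pm\hat y,\pm2\hat x,\pm2\hat y$. It is infinite at the remaining separations, which are projected out in the same way as double occupancy.

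The lowest energies of one electron and of one singlet dimer will be seen to be

$$
\epsilon_1=-\max(4t-4|t'|,\,4|t'|),\qquad
\epsilon_2(J)=-\Big(\frac J2+2|t'|\Big)-\sqrt{\Big(\frac J2+2|t'|\Big)^2+4t^2}.
$$

Assume $J>0$ and $\epsilon_2<2\epsilon_1$. For example, $J=3t$ and $t'=-0.4t$ give $\epsilon_2\approx-5.35t$ and $2\epsilon_1=-4.8t$. The inequality fails at $J=0$, so it is the exchange that makes the dimers favorable. With $\mathcal N$ the electron number, put

$$K=H-\tfrac12(\epsilon_2+\mu)\mathcal N-E_0,$$

where $E_0\le0$ makes the lowest eigenvalue, over all $\mathcal N$, equal to zero. The ground space has an orthonormal basis of states with nonnegative amplitudes in the dimer basis defined below. Let $\Psi$ be any of them. Bounds on expectation values then also hold in the zero temperature Gibbs state.

As in Ref. [1], define

$$\Delta_i=c_{i\uparrow}\big(c_{i+\hat x\downarrow}+c_{i-\hat x\downarrow}\pm c_{i+\hat y\downarrow}\pm c_{i-\hat y\downarrow}\big),\qquad \chi=L^{-2}\sum_{i,j}\langle\Delta_i^\dagger\Delta_j\rangle .$$

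The upper signs give $\chi^s$ and the lower signs $\chi^d$. For the electromagnetic response, apply a vector potential $\alpha\cos qy$ along $x$. Let $E(\alpha)$ be the eigenvalue that continues from $\Psi$, and set $D(q)=E''(0)/\sum_i\cos^2qy_i$. Up to normalization, $D(0)$ is the Drude weight and $D(2\pi/L)$ is the superfluid density $D_s$ [1,7].

**Theorem.** *There are positive constants $\mu_0,c,C$, depending only on $t,t',J$, such that for $0<\mu<\mu_0$ and all sufficiently large $L$:*

*(a) The density satisfies $c\mu|\ln\mu|\le\langle n\rangle\le C\mu|\ln\mu|$, and*

$$\chi^d\ge c\,\langle n\rangle L^2,\qquad \chi^s\le C\mu\,\chi^d .$$

*(b) $D(2\pi/L)\ge c\mu$ and $D(0)\ge c\mu$.*

*(c) As a function of the flux $\phi$ through a hole of the torus, the ground state energy has period $\pi$, with strict local minima at $0$ and $\pi$.*

*(d) Every state with nonzero spin has $K\ge c$.*

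The proof adapts a strategy recently used for hard spheres in three dimensions [8]. Trajectories are modified along a random route, and the second moment of the resulting change of measure is bounded [9]. In two dimensions spatial routes intersect too often, so here the routes also use imaginary time and change the number of trajectories. They act on an exact reduction of the world-line measure to integer currents, which also yields (b).

Why is the ground state made of dimers? Call two electrons linked if their distance is at most 4. They are then one or two spacings apart along an axis, and two electrons linked to a third are linked to each other. Every allowed configuration therefore splits into single electrons, pairs, and immobile triples on consecutive collinear sites. A hop changes a distance by at most 1, and distances 3 and 4 are forbidden. Hence each cluster keeps its identity and its spin.

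For a linked pair of sites $x$, let $a_x^\dagger$ create a singlet on $x$, multiplied by $+1$ if $x$ is horizontal and by $-1$ if it is vertical. These operators commute. A short dimer has exchange energy $-J$. It can stretch in two ways with amplitude $-t$, and turn in four ways with amplitude $t'<0$. A long dimer can only contract. All off-diagonal elements are negative, so the lowest state $\psi_0$ is positive and periodic. Its energy is the lower eigenvalue of

$$\begin{pmatrix}-J-4|t'|&-2t\\-2t&0\end{pmatrix},$$

which is $\epsilon_2$. Subtract this energy and call the one-dimer operator $h\ge0$. Two dimers *touch* if an electron of one is within distance 4 of an electron of the other. On states of $N$ singlet dimers,

$$K=\sum_{i=1}^N(h_i-\mu)-E_0, \tag{2}$$

restricted to symmetric functions that vanish when two dimers touch.

In general the quadratic form of $H$ is a sum of one-cluster terms, and dropping the constraints imposed by the other clusters only lowers its minimum. Relative to the dimer ground state, the energy costs are at least

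- $\epsilon_1-(\epsilon_2+\mu)/2$ for each single electron;
- $\epsilon_2(0)-\epsilon_2(J)-\mu$ for each triplet pair;
- $-3(J+\epsilon_2+\mu)/2$ for each triple.

These numbers are bounded away from zero for small $\mu$, which proves (d). The Perron–Frobenius theorem supplies the states $\Psi\ge0$, each unique on a set of configurations connected by hopping. It also shows that $K\ge0$ on labelled dimers without any symmetry requirement.

The same cluster bounds hold in a flux. Let $X$ be the sum of the abscissas of the two electrons of a dimer, which is defined modulo $2L$. Multiplication by $e^{i\pi X/L}$ for each dimer changes $\phi$ by $\pi$. Taking absolute values of amplitudes shows that $\phi=0$ is a minimum, and its curvature is $D(0)$. Thus (c) follows from (b).

To prove (a) and (b), introduce a length $\ell$ and a small number $g$ by

$$\mu=2C_1/\ell^2,\qquad g=1/\ln\ell ,$$

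with $C_1$ fixed in Lemma 2. Dimers are located by their midpoints, and $c,C$ never depend on $\mu$ or $L$. Write $N(f)=\sum_if(x_i)$ and $a(f)=\sum_xf(x)a_x$.

Let $W_{xy}$ be the Feynman–Kac measure on paths of duration $s$ from $x$ to $y$, with mass $e^{-s(h-\mu)}(x,y)$, and let $W_x=\sum_yW_{xy}$. Conjugation by $\psi_0$ turns $-h$ into the generator of a reversible periodic random walk. For $s\le20\ell^2$, its law and $W_x$ agree up to bounded factors. The following estimates are standard for large $s$ in this range [10].

- **(W1)** The mass of $W_{xy}$ is at most $Cs^{-1}e^{-4|x-y|/\sqrt s}$. For $|x-y|\le10\sqrt s$ it is at least $c/s$, even if paths must stay within $20\sqrt s$ of $x$ and make at most $s^{3/2}$ hops.
- **(W2)** In a time $4s$, the number of successive displacements by $\sqrt s$ has bounded exponential moments of each fixed order. The probability of more than $s^{3/2}$ hops tends to zero.
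- **(W3)** If $f$ vanishes at a point of a rectangle with sides between $b$ and $2b$, then $\sum|f|^2$ over the rectangle is at most $Cb^2\ln b$ times the part of the Dirichlet form $\langle f,hf\rangle$ in the tripled rectangle.

**Lemma 1.** *For a path $\eta$ of duration $s\in[\ell,\ell^2]$, let $\sigma(\eta)$ be the mass, under $\sum_xW_x$, of the paths that touch it. Then $\int W_y(d\eta)\,\sigma(\eta)^k\le C\,k!\,(Csg)^k$.*

*Proof.* Use the random walk for $\eta$ and its stationary measure for the other path $\zeta$. The integrated time with $\zeta=\eta$ during an interval $2s$ is at most $Cs$. After a contact at positions $x,x'$, the expected time of coincidence during the next $s$ is at least $c\int_0^se^{-2uh}(x,x')\,du\ge c\ln s$. So the contacts have measure at most $Csg$.

For the $k$th moment, take $k$ independent paths $\zeta$ and order their first contacts with $\eta$. The Markov property of $\eta$ and the stationarity of each $\zeta$ give a factor $Csg$ per path. ∎

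The next lemma shows that regions with too few or too many dimers cost energy. Let $\Lambda=\lfloor L/\ell\rfloor$. Let $z$ run over the square grid of spacing $L/\Lambda$, and let $Q_z$ be the square of side $\ell$ centered at $z$. For an integer $m\ge1$ and a finite set of points $A$, put

$$r=\ell/m,\qquad f_A(x)=e^{-\mathrm{dist}(x,A)/r}.$$

**Lemma 2.** *For fixed $m$ and large $\ell$:*

*(i) If $A$ is a set of grid points, then $\ell^2K\ge c|A|/g$ as a form on functions supported where each $Q_z$, $z\in A$, holds at most $1/(2g)$ dimers.*

*(ii) For every $A$, $\ \ell^2K\ge c\,m\,N(f_A)-C|A|/g$, with $c,C$ independent of $m$.*

*Proof.* (i) Suppose $Q_z$ holds at most $1/g$ dimers, at positions $x_i$. Let $\xi$ be a cutoff with gradient $O(1/\ell)$, supported in the middle half of $Q_z$ and equal to 1 on its middle quarter. Let $\vartheta(d)$ be 0 for $d\le10$, be 1 for $d\ge\sqrt\ell$, and be linear in $\ln d$ between. Then $\sum|\nabla\vartheta|^2\le Cg$. Consider the orbital

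$$u(y)\propto\psi_0(y)\,\xi(y)\min_i\vartheta(|y-x_i|),$$

normalized separately for each configuration. With $\psi_0$ of order one, its squared norm before normalization is at least $c\ell^2$. Hence $\langle u,hu\rangle\le C/\ell^2$, and a hop of one $x_i$ changes $u$ by at most $Cg/\ell^2$ in squared norm.

Multiply the given function by one such orbital for each $z\in A$. The norm is unchanged. Each hopping element of an old dimer is multiplied by an overlap of orbitals, which is $1-O(g/\ell^2)$ for the $x_i$ and 1 for all others. Therefore $\sum h_i$ increases by at most $C_1/\ell^2$ per inserted dimer. This defines $C_1$, and each insertion lowers $K$ by at least $\mu/2$. Repeat $\lfloor1/(2g)\rfloor$ times and use $K\ge0$.

(ii) Let $\Theta=\frac12e^{-\mathrm{dist}(\cdot,A)/\ell}$. For a subset $S$ of the labels, localize a function $f$ by [11]

$$f_S=f\prod_{i\in S}\Theta(x_i)^{1/2}\prod_{i\notin S}(1-\Theta(x_i))^{1/2}.$$

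Then $\sum_S|f_S|^2=|f|^2$, and the localization error in the energy is at most $CN(\Theta)/\ell^2$. In $f_S$, the dimers outside $S$ contribute at least $E_0$ to $\sum(h_i-\mu)$.

Tile the torus by rectangles of size $b=\ell\sqrt{g/\lambda}$. Call a dimer crowded if another one lies in its rectangle. For $i\in S$, (W3) bounds $h_i$ below by $cg/b^2$ times the indicator that $i$ is crowded. Summing over $S$ gives

$$\ell^2K\ge c\lambda N_{\rm cr}(\Theta)-CN(\Theta),$$

where $N_{\rm cr}$ counts only crowded dimers. Each rectangle has at most one uncrowded dimer, so

$$N(\Theta)-N_{\rm cr}(\Theta)\le C\lambda|A|/g,\qquad N(f_A)-N_{\rm cr}(f_A)\le C\lambda|A|/(m^2g).$$

A large constant $\lambda$ gives $\ell^2K\ge N(\Theta)-C|A|/g$. The choice $\lambda=m$, with $\Theta\ge f_A/2$, gives $\ell^2K\ge cmN(f_A)-C|A|/g-CN(\Theta)$. Add a multiple of the first inequality to the second. ∎

Taking $m=1$ and all grid points in (ii) shows that the ground state has

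$$N\le CL^2/(g\ell^2). \tag{3}$$

From now on time is measured in units of $\ell^2$. Fix a large integer $T$. By Eq. (2), the Feynman–Kac expansion of $\langle\Psi|e^{-2T\ell^2K}|\Psi\rangle=1$ is a probability measure on sets $\omega$ of $N$ non-touching trajectories over $[-T,T]$. Each trajectory has weight $W$, and each end of the time interval has weight $\Psi$. Inserting $a_x$ or $a_y^\dagger$ gives positive measures in which a trajectory ends at $x$ or begins at $y$.

**Lemma 3.** *Take time windows of length at most 10, at distance at least 1 from each other and from $\pm T$. Attach a set of points $A_i$ to window $i$. Let $S$ range over all selections of trajectory pieces spanning these windows, and let $\Phi(\omega,S)\ge0$.*

*Suppose that integrating $\Phi$ over the selected pieces against $W$, with their endpoints and the rest of $\omega$ fixed, gives at most $\prod k_i(x,y)$. There is one factor for each piece, with $i$ its window and $x,y$ its endpoints. If the row and column sums of $k_i$ are at most $\theta f_{A_i}$, where $\theta\le c/m^2$, then*

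$$\mathbb E\sum_S\Phi\le\exp\Big(\frac{C\theta}{mg}\sum_i|A_i|\Big).$$

*Proof.* Put $G=\theta N(f_A)$. Conjugating $K$ by $e^{2uG}$, with $0\le u\le\frac12$, multiplies its hopping elements by exponentials of differences of $f_A$. The Hermitian part of $\ell^2K$ therefore decreases by at most $C\theta^2m^2N(f_A)\le G$. Multiply Lemma 2(ii) by $3\theta/(cm)\le1$ to obtain $3G-\ell^2K\le C\theta|A|/(mg)$. Differentiating $\|e^{2uG}e^{-u\ell^2K}\psi\|^2$ in $u$ now gives

$$\|e^{G}e^{-\ell^2K/2}\|\le e^{C\theta|A|/(mg)}. \tag{4}$$

After the selected pieces are integrated, a window of length $s$ contributes at most the operator

$$O=\sum_p\frac1{p!}\sum_{x_1\dots x_p,\;y_1\dots y_p}\prod_{j=1}^pk(x_j,y_j)\;a^\dagger_{y_1}\cdots a^\dagger_{y_p}\,e^{-s\ell^2K}\,a_{x_1}\cdots a_{x_p}.$$

Use $K\ge0$, the Cauchy–Schwarz inequality, and $\prod_i(1+\theta f_A(x_i))\le e^G$. They give $|\langle\psi',O\psi\rangle|\le\|e^{G/2}\psi'\|\,\|e^{G/2}\psi\|$. Combine each factor $e^{G/2}$ with half of the adjacent gap between windows, and apply Eq. (4). ∎

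The reduction to currents uses parameters $R,\kappa,m,M_1$, which will be fixed in that order, independently of $\mu$. Let $U_z$ be the square of half-side $R\ell$ centered at $z$. A *block* is a pair $v=(z,j)$, with $j$ an integer time. It has two vertices: $v^+$ at $(z,j)$ and $v^-$ at $(z,j+1)$. The block *owns* four edges, joining $v^+$ to $v'^-$, where $v'$ is $v$ itself or its successor in the $x$, $y$ or time direction. An edge spans one or two time units.

Put $p=M_1g$. Starting at $-T$, cut each trajectory independently into consecutive pieces of lengths 3, 4 and 1, chosen with probabilities $p$, $p$ and $1-2p$. A complete piece of length 3 or 4 is a *segment*. Its first unit is the *entry*, its last unit is the *exit*, and the rest is the *core*. The core runs from the segment's *head* to its *tail*.

A segment is eligible for an edge from position $z$ to position $z'$ if:

- its core spans the times of the edge, stays in the doubled square $2U_z$, and makes at most $\ell^3$ hops;
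- its entry stays in $U_z$ and its exit stays in $U_{z'}$.

The number of such edges is at most some $d_R$. Give the segment each eligible edge as a label with probability $1/d_R$, and otherwise leave it unlabelled. Everything outside the labelled segments is the *bath*.

Tile space by cells with sides between $r$ and $2r$, and divide each time unit into $m^2$ steps. A path during one step is confined to a cell $B$ if it stays within $20r$ of $B$ and makes at most $r^3$ hops. Let $\sigma_B(\eta)$ be the mass of confined paths that touch $\eta$.

- The cell is *clear* at that step if $\sum_{\eta\in\rm bath}\sigma_B(\eta)\le\kappa r^2$.
- A point of the cell is *open* at the start of the step if the confined paths from it that touch the bath have mass at most $\sqrt\kappa$. Openness at the end of a step is defined by time reversal. Heads use the first notion and tails the second.
- An edge is *usable* if all cells meeting $2U_z$ are clear at all its steps.

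A clear cell has at most $\sqrt\kappa\,r^2$ points that fail either kind of openness.

Let $u(x,y)$ be the mass of eligible cores from $x$ to $y$ that avoid the bath. If $\kappa$ is small and $m\ge CR$, then on a usable edge every open head $x\in U_z$ and open tail $y\in U_{z'}$ satisfy

$$u_0\le u(x,y)\le C/\ell^2,\qquad u_0=c(m)/\ell^2. \tag{5}$$

To see this, join $x$ to $y$ by a sequence of equal or adjacent cells, one per step. By (W1), confined paths that avoid the bath carry mass at least $c-C\sqrt\kappa\ge c/2$ from an open point to the open points of the next cell. Since $y$ is open, all but $C\sqrt\kappa\,r^2$ points of the last cell reach $y$ in the final step with mass at least $c/(2r^2)$. Aim at these points in the preceding step, and multiply the bounds.

Now take each labelled segment whose edge is usable and whose ends are open. Declare it *free* with probability $u_0/u(x,y)$. Freeze the cores of all other labelled segments. For every free head and free tail at the vertices of a usable edge, define a *candidate* core. If the two are already joined, it is their actual core. Otherwise sample it independently from the normalized measure defining $u(x,y)$.

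A usable edge is *quiet* if none of its candidates touches, at a non-integer time, an entry, an exit, a frozen core, or a candidate with which it shares neither end. Finally, freeze the actual connections on edges that are not quiet. Let $I_e$ count the remaining connections on edge $e$.

**Lemma 4.** *Condition on all these data except the matching of the remaining heads and tails. Then $I$ has weight*

$$w(I)=\prod_e\frac1{I_e!}.$$

*Here $I$ vanishes off quiet edges, and its sum at each vertex equals the number of remaining ends there. Given $I$, all matchings are equally likely.*

*Write $\int$ for integration over the data, normalized by $\int\sum_Iw(I)=1$. Let $Z(v^+,v'^-)$ be the same expression with the sums at $v^+$ and $v'^-$ reduced by one. Then*

$$Z(v^+,v'^-)\le u_0\,p\sum_{x\in U_z,\;y\in U_{z'}}\Gamma(x,y), \tag{6}$$

*where $\Gamma$ is the time-ordered ground state expectation of $a_x$ and $a_y^\dagger$, inserted at the times of the two vertices.*

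*Proof.* Cutting and rejoining paths at integer times preserves the product of the measures $W$. The cutting probabilities also multiply, with a factor $p/d_R$ for every labelled segment of either length. A free connection thus has weight $u_0p/d_R$ times the probability law of its candidate. Unconnected pairs carry their candidate laws as well.

Consequently the joint weight depends on the matching only through contacts among its cores and with the entries, exits and frozen cores. Quietness does not depend on the matching, and excludes such contacts for all remaining connections. These matchings therefore have equal weights. Their number for a given $I$ is $w(I)$ times the product of the factorials of the numbers of ends at the vertices.

The same counting formula holds with one head and one tail unmatched. Then one trajectory ends after an entry and another begins with an exit, which is a configuration contributing to $\Gamma$. Its weight lacks one factor $u_0p/d_R$. For a fixed such configuration, the remaining random choices have total probability at most one. This gives Eq. (6). ∎

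The currents are large on nearly all edges, in the following strong sense.

**Lemma 5.** *Given $M$ and $\varepsilon>0$, the parameters can be fixed so that, for small $\mu$,*

$$\mathbb P\big(\text{every block of }A\text{ owns an edge with }I_e\le M\big)\le\varepsilon^{|A|}$$

*for every set $A$ of blocks at least 20 time units from $\pm T$. If $v'$ is earlier than $v$, the same bound holds for the weights in $Z(v^+,v'^-)$, with an extra constant factor. In that case $A$ must lie between their times and at least 20 units from both.*

*Proof.* Put $M'=M_1/(16d_R)$. If an edge $e$ of $v=(z,j)$ has $I_e\le M$, one of the following occurs.

1. Throughout $[j-1,j+3]$, the square $Q_z$ holds at most $1/(2g)$ dimers.
2. In that window, at least $1/(4g)$ trajectories visit $Q_z$ and either go farther than $(R-2)\ell$ from $z$ or make more than $\ell^3$ hops.
3. Neither 1 nor 2 holds, but fewer than $M'$ segments have label $e$.
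4. The edge is not usable.
5. It is usable, and at least $M'/2$ of its segments have an end that is not open.
6. It is usable and at least $M'/2$ of its segments have open ends, but at most $M$ are free.
7. It is usable but not quiet.

Sort the blocks by cause, type of edge, and relative time of the step or contact concerned. Refine the classes so that two blocks in a class either have times at least 20 apart, or have equal times and positions at least $20R\ell$ apart. The number of classes depends only on $R$ and $m$. One class holds a fixed fraction of the blocks, and there are at most $2^{|A|}$ subsets to consider.

It therefore suffices to bound each cause, within one class, by $\varepsilon_1^{|A|}$. Here $\varepsilon_1$ must become arbitrarily small with $R,\kappa,m$ fixed. Lemma 3 is used at scale $r$ for cause 4 and at scale $\ell$ otherwise.

*Cause 1.* Restrict the evolution in each window to the specified configurations. Lemma 2(i) gives $e^{-c|A|/g}$.

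*Cause 2.* Let $b(\eta)$ count the blocks of a window for which $\eta$ is such a visitor, and take $\Phi=\prod_S(e^{\theta b}-1)$. By (W2) and Hölder's inequality, its kernel has row and column sums at most $\theta\delta_Rf_A$. Here $\delta_R\to0$ as $R$ and then $\ell$ increase. Lemma 3 and Markov's inequality give

$$\exp\big[-\theta(\tfrac14-C\delta_R)|A|/g\big].$$

Fix $R$ so that $C\delta_R<1/8$.

*Cause 3.* At least $1/(4g)$ trajectories remain near $z$ and make at most $\ell^3$ hops. Given the cuts decided four or more units earlier, each produces a segment labelled $e$ with probability at least $(1-2p)^4p/d_R\ge p/(2d_R)$. Different blocks at one time use different trajectories. The conditional mean is at least $2M'$, so Chernoff's bound gives $e^{-M'|A|/4}$.

*Cause 4.* Choose one unclear cell $B$ for each block. It remains unclear if the bath is replaced by all of $\omega$. Take

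$$\Phi=\prod_{\eta\in S}\Big(\exp\Big[\frac{\theta}{r^2g}\sum_B\sigma_B(\eta)\Big]-1\Big).$$

The inner sum is at most $\sigma(\eta)$, and vanishes unless $\eta$ comes within $Cr$ of a chosen cell. Lemma 1, (W2) and Cauchy–Schwarz bound the row and column sums by $C\theta f_A$, with $A$ now the cell centers. For small fixed $\theta$, the probability is at most $\exp[-\theta(\kappa-C/m)|A|/g]$. Take $m\ge2C/\kappa$.

*Cause 5.* Let $\Phi$ be $(\mathrm e-1)^{|S|}$ times the conditional probability that all selected pieces are segments of the specified kind. Each labelling costs at most $p$. The selected pieces are outside the bath, so openness is fixed while they are integrated. At most $CR^2\ell^2\sqrt\kappa$ possible heads or tails are not open. By (W1), the row and column sums are at most $C(R)\sqrt\kappa\,p\,f_A$. Hence the probability is at most

$$\exp\big[(-M'/2+C(R)\sqrt\kappa\,M_1)|A|\big].$$

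Choose $\kappa$, depending on $R$, to make this at most $e^{-M'|A|/4}$.

*Cause 6.* By Eq. (5), the segments become free independently with probability at least $c(m)$. For large $M_1$, Chernoff's bound gives $e^{-c(m)M'|A|}$, with a smaller $c(m)$.

*Cause 7.* The contact occurs in a unit interval $[i,i+1]$. It involves at most four segments: those supplying the ends of the candidate, and those supplying the other object. Each covers $[i,i+1]$. Distinct segments therefore lie on distinct trajectories, also for different blocks. Select these trajectories in the window $[i-4,i+5]$.

Each selected trajectory carries such a segment with probability at most $Cp$. A sampled candidate has law at most $W_{xy}/u_0$. Integrate with the positions at integer times as variables. The two unit pieces in contact have four different variables as endpoints, because they share neither head nor tail. Bound all other unit pieces by (W1). By Lemma 1, the sum over those four variables gains a factor $Cg$ over the bound without contact. The integral is thus at most $(Cg)^{|A|}\prod k$, where

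$$k(x,y)=Cp\,\ell^{-2}\sum_ze^{-2(|x-z|+|y-z|)/\ell}$$

and $z$ runs over the chosen blocks of the window. Lemma 3 gives $(Cg\,e^{CM_1})^{|A|}$.

All seven bounds become arbitrarily small on taking $M_1$ large and then $g$ small.

With the two insertions, all windows lie between them and the operator estimates are unchanged. Lemma 2(ii) gives

$$\|a^\dagger(1_{U_z})\Psi\|^2\le|U_z|\,\big(1+\langle N(1_{U_z})\rangle\big)\le C\ell^2/g.$$

The comparison in Lemma 4 therefore adds only the factor $Cu_0p\,\ell^2/g\le C$. ∎

A current will next be sent along a random path. The following construction, in the manner of Ref. [9], makes two such paths meet rarely.

**Lemma 6.** *There are random points $S_0,\dots,S_\Lambda\in\mathbb Z^2$ with $S_0=S_\Lambda=0$, bounded increments, and $|S_j|\le C\Lambda^{3/4}$, such that for $j_1<\dots<j_k$ and $j_0=0$,*

$$\mathbb P(S_{j_i}=y_i\text{ for all }i)\le\prod_iC\big[1+\min(j_i-j_{i-1},\,\Lambda-j_i)\big]^{-3/2}.$$

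*Proof.* For each $a\ge0$, place independent uniform variables in $[-1,1]^2$ at the multiples of $2^a$ in $(0,\Lambda-2^a]$. Place zero at the other multiples and interpolate linearly, obtaining $\xi_a(j)$. Set $S_j=\lfloor\sum_a2^{3a/4}\xi_a(j)\rfloor$. The endpoint, increment and size bounds follow directly.

If the minimum in the $i$th factor is $d\ge8$, choose $d/8<2^a\le d/4$. The node of level $a$ nearest to $j_i$ is random, has interpolation coefficient at least $1/2$, and does not affect any $S_j$ with $j\le j_{i-1}$. Integrating over it bounds the probability of the prescribed value by $C2^{-3a/2}$. Do this successively from $i=k$ to $i=1$. ∎

A *backbone* $\beta$ is a path of blocks advancing through $\Lambda$ layers. It passes through transverse position $Y_j$ in layer $j$, moving forward first and then by a shortest path within the layer. Two kinds are needed, in grid units:

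- A *temporal* backbone joins $v_0=(z_0,0)$ to $v_1=(z_1,\Lambda)$, with $Y_j=z_0+\lfloor j(z_1-z_0)/\Lambda\rfloor+S_j$.
- A *winding* backbone circles the torus once along $x$, with $Y_j=Y_0+S_j$. The offset $Y_0$ is independent and uniform over rows with physical ordinate $|y_0|\le L/8$ and times in $[-T/2,T/2]$.

For two independent backbones of one kind, let $\mathcal Q=\sum_{v\in\beta,\,v'\in\beta'}e^{-|v-v'|}$. For small $\delta$,

$$\mathbb E\,e^{\delta\mathcal Q}\le2\ \ \text{(temporal)},\qquad \mathbb E\,e^{\delta\mathcal Q}\le1+C/T\ \ \text{(winding)}. \tag{7}$$

Indeed, bounded increments give $e^{\delta\mathcal Q}\le\prod_j[1+\rho(Y_j-Y_j')]$, with $\rho\ge0$ and $\sum\rho\le C\delta$. Expand the product and condition on $\beta'$. By Lemma 6, terms of order $k$ sum to at most $(C\delta)^k$. In the winding case, average the first factor over $Y_0$ instead. This gives $C\delta/(\Lambda T)$ for each of the $O(\Lambda)$ possible first indices.

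Call a block *bad* if it owns an edge with $I_e<M$. Bad blocks at distance 1 belong to the same cluster. A backbone *succeeds* if every bad cluster meeting it has fewer than $\sqrt\Lambda$ blocks and lies in layers $30,\dots,\Lambda-30$. There are at most $C^k$ connected sets of size $k$ through a block. By Lemma 5, every backbone therefore fails with probability at most $C\varepsilon+C\Lambda(C\varepsilon)^{\sqrt\Lambda}$. This is below $1/2$ for small $\varepsilon$ and large $\Lambda$.

The exterior boundary of a finite cluster consists of the blocks at distance 1 that can be reached from infinity without entering it. The Kesten–Timár theorem states that this boundary is connected by nearest-neighbor steps [12]. A successful backbone can thus be diverted around its bad clusters. Choose a self-avoiding *route* of good blocks, lying on $\beta$ or adjacent to those clusters, by a fixed rule depending only on $\beta$ and those clusters.

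The route gives a self-avoiding path of edges owned by its blocks. It is closed in the winding case, and runs from $v_1^-$ to $v_0^+$ in the temporal case. Let $\gamma_e=+1$ on edges traversed from $+$ to $-$, let $\gamma_e=-1$ on edges traversed oppositely, and let $\gamma_e=0$ elsewhere. Define $\nu$ as the image of $w$ under $I\mapsto I+\gamma$, averaged over $\beta$. On failure, discard the configuration in the temporal case and put $\gamma=0$ in the winding case.

**Lemma 7.** *For small $\varepsilon$ and large $M$, with $\delta=C(\varepsilon+1/M)$ and an absolute constant $C$,*

$$\int\sum_{I'}\frac{\nu(I')^2}{w(I')}\le C_0\,\mathbb E\,e^{\delta\mathcal Q}.$$

*Here $C_0=1$ in the winding case, and $C_0$ is independent of $\mu$ and $L$ in the temporal case.*

*Proof.* Expand the square using backbones $\beta,\beta'$ and currents $\gamma,\gamma'$. Put $I''=I'-\gamma-\gamma'$. Then $\gamma$ is determined by $\beta$ and $I''+\gamma'$, while $\gamma'$ is determined by $\beta'$ and $I''+\gamma$. Since routes use good blocks, $I''\ge0$. Each term equals $w(I'')$ times

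$$\frac{w(I''+\gamma)\,w(I''+\gamma')}{w(I'')\,w(I''+\gamma+\gamma')}.$$

The factorials cancel on every edge not used by both routes. On a shared edge their ratio is at most $1+1/M$.

Let $\mathcal B$ be the set of blocks owning an edge with $I''_e\le M$. In the temporal case keep only layers $25,\dots,\Lambda-25$; in the winding case keep times at least 20 from $\pm T$. This set contains all bad blocks that determine either route. Connect its blocks at distance at most 2. Let $\mathcal C$ be the union of its components that come within distance 1 of both backbones.

A component meeting $\beta$ but lying outside $\mathcal C$ contains no block of the second route. There the bad blocks of $I''+\gamma'$ are those of $I''$. Hence $\gamma$ is determined by $I''$, $\beta$, and a subset of $\mathcal C$. The same holds for $\gamma'$, so there are at most $4^{|\mathcal C|}$ possible pairs. Common blocks of the routes lie in $\beta\cap\beta'$ or within distance 1 of $\mathcal C$. For large $M$, the sum over $\gamma,\gamma'$ is thus at most

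$$w(I'')\,8^{|\mathcal C|}\,e^{4|\beta\cap\beta'|/M}.$$

In the winding case, $I''$ obeys the original vertex constraints and Lemma 5 applies. In the temporal case it has an excess of one at $v_0^+$ and at $v_1^-$. Subtract one from an occupied edge at each of these vertices. This does not decrease $w$ or change $\mathcal B$. It produces one of at most 16 sums $Z$ covered by the last part of Lemma 5.

Now sum over the possible disjoint components of $\mathcal C$. The weighted sum of $8^{|\mathcal C|}$ is at most

$$C_0\exp\Big[\sum_B(8\varepsilon)^{|B|}\Big],$$

where $B$ runs over connected sets within distance 1 of both backbones. A set near $v$ and $v'$ has at least $\max(1,|v-v'|/2)$ blocks. The exponent is therefore at most $C\varepsilon\mathcal Q$. Finally, $|\beta\cap\beta'|\le\mathcal Q$. ∎

Fix $\varepsilon$ and $M$ so that Eq. (7) applies, and then fix the parameters of Lemma 5.

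The pairing correlations follow from temporal backbones. The measure $\nu$ has mass at least $1/2$ and is supported on the configurations of $Z(v_0^+,v_1^-)$. Cauchy–Schwarz and Lemma 7 give

$$\tfrac14\le Z(v_0^+,v_1^-)\int\sum\nu^2/w\le2C_0\,Z(v_0^+,v_1^-).$$

Insert Eq. (6) and sum over the $\Lambda^4$ choices of $z_0,z_1$. The squares $U_z$ have bounded overlap, and $K\ge0$. Hence

$$\|a(1)\Psi\|^2\ge\langle a(1)\Psi,\,e^{-(\Lambda+1)\ell^2K}a(1)\Psi\rangle\ge\frac{c\Lambda^4}{u_0p}\ge\frac{cL^4}{g\ell^2}. \tag{8}$$

Since $\|a(1)\Psi\|^2\le4L^2N$, Eqs. (3) and (8) give both density bounds. They also give $\|a(1)\Psi\|^2\ge cNL^2$.

It remains to identify the symmetry. At zero momentum a dimer has four internal states. One is $\psi_0$, and the other three have $h\ge c$. Since $\langle\sum h_i\rangle=\mu N+E_0\le\mu N$, those three have total occupation at most $C\mu N$. For small $\mu$, the mode $\psi_0$ must therefore have occupation at least $cN$.

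Up to a factor $\pm\sqrt2$, the d-wave operator $\sum_i\Delta_i$ is $a(f)$ with $f$ the indicator of short dimers. After normalization, this function has a fixed positive overlap with $\psi_0$, so $\chi^d\ge cN$. For the s-wave operator, $f$ changes sign between horizontal and vertical short dimers and is orthogonal to $\psi_0$. Thus $\chi^s\le C\mu N$. With $2N=\langle n\rangle L^2$, this proves (a).

The Meissner effect and the Drude weight follow from winding backbones. Let $q=0$ or $2\pi/L$. Define

$$F=\sum_{\rm hops}\Delta x\,\cos qy ,$$

where $\Delta x$ is the displacement of the hopping electron and $y$ is the ordinate of the midpoint of the hop. The Feynman–Kac formula gives $\langle\Psi|e^{-2T\ell^2K(\alpha)}|\Psi\rangle=\mathbb E\,e^{i\alpha F}$. The ground state is simple within its connected set of configurations, and $\mathbb EF=0$ by time reversal. Therefore [7]

$$E''(0)=\lim_{T\to\infty}\frac{\mathrm{Var}\,F}{2T\ell^2}. \tag{9}$$

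By Lemma 4, the conditional mean of $F$ given the data and $I$ is

$$\bar F=\text{const}+\sum_eI_eF_e,$$

where $F_e$ averages $F$ over the candidates of $e$ between remaining ends. Along a successful route, $\cos qy=\cos qy_0+O(\Lambda^{-1/4})$. Each candidate has at most $\ell^3$ hops. Consequently $F_e$ equals $\cos qy_0$ times the difference between the mean values of $X$ at its two vertices, up to $O(\ell^3\Lambda^{-1/4})$.

These differences telescope around the route to $2L$. By Lemma 5 its expected length is $O(\Lambda)$, so the expected total error is $o(L)$ at fixed $\mu$. Success has probability at least $1/2$, and $\cos qy_0\ge1/\sqrt2$. Thus the mean of $\bar F$ under the probability measure $\nu$ exceeds its original mean by at least $cL$. Cauchy–Schwarz, Lemma 7 and Eq. (7) now give

$$c^2L^2\le\mathrm{Var}\,\bar F\,\Big(\int\sum\nu^2/w-1\Big)\le\frac CT\,\mathrm{Var}\,F .$$

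By Eq. (9), $D(q)\ge c/\ell^2\ge c'\mu$. This proves (b), and with it (c) and the theorem. ∎

In summary, the model of Eq. (1) has a superconducting phase in the two dimensional bulk limit. Two consequences follow.

i) A liquid of singlet dimers, proposed in Ref. [1] from cluster data, is the ground state of a translation invariant Hamiltonian with no pair-hopping term and no tuning of its finite couplings. A fraction of the dimers that does not vanish with the density is condensed, and the Meissner response and flux quantization hold in the same state.

ii) The condensate is $d_{x^2-y^2}$, with the relative extended-s weight bounded by $C\mu$.

The theorem does not settle the question for the unmodified t–J model or at quarter filling. It requires $t'<0$ and low density, and the threshold $\mu_0$ is not explicit. It also requires the infinite shell, which prevents pairs from dissociating and removes the fermion sign. Extending the proof to a finite repulsion remains open.
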